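\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{{\mathbb{Z}}_+}

\title{On common prefixes and flow equivalence\\
of one-sided topological Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Matsumoto's theorem that one-sided
flow equivalence and continuous orbit equivalence coincide for one-sided
topological Markov shifts. The difficult step is to show that the cocycle of
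a continuous orbit equivalence is an order unit of the ordered cohomology
group. We obtain this from one identity, which expresses the cocycle by the
lengths of the common prefixes of images of cylinder sets. Neither periodic
points nor groupoids are used.
\end{abstract}

2020 {\it Mathematics Subject Classification}:
Primary 37B10; Secondary 37A20.

\section{Introduction}

Two-sided topological Markov shifts are flow equivalent when their suspension
flows are conjugate up to a change of time. In the irreducible case they were
classified under this relation by Parry--Sullivan \cite{PS}, Bowen--Franks
\cite{BF} and Franks \cite{Franks}. The subject of this paper is the
corresponding relation for one-sided shifts.

Let $A=[A(i,j)]_{i,j=1}^N$ be an irreducible $\{0,1\}$-matrix which is not a
permutation matrix. Its one-sided topological Markov shift $(X_A,\sigma_A)$
consists of the compact space
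\[
X_A=\{(x_n)_{n\in\N}\in\{1,\dots,N\}^{\N}\mid
A(x_n,x_{n+1})=1\text{ for all }n\in\N\}
\]
and the map $\sigma_A$ which deletes the first coordinate. Let $B$ be another
such matrix, of any size. Following \cite{MaPacific}, we call $(X_A,\sigma_A)$
and $(X_B,\sigma_B)$ {\it continuously orbit equivalent}\/ via a homeomorphism
$h:X_A\to X_B$ when
\begin{align}
\sigma_B^{k_1(x)}(h(\sigma_A(x)))&=\sigma_B^{l_1(x)}(h(x)),
&& x\in X_A, \label{eq:coex}\\
\sigma_A^{k_2(y)}(h^{-1}(\sigma_B(y)))&=\sigma_A^{l_2(y)}(h^{-1}(y)),
&& y\in X_B, \label{eq:coey}
\end{align}
for some continuous $k_1,l_1:X_A\to\Zp$ and $k_2,l_2:X_B\to\Zp$. In
\cite{MaFlow}, Matsumoto constructed suspensions of one-sided shifts and used
them to define one-sided flow equivalence (Definition \ref{defn:fe} below).
We will give a new proof of his main result, \cite[Theorem 1.1]{MaFlow}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
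The shifts $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are one-sided flow equivalent
precisely when they are continuously orbit equivalent.
\end{theorem}

The difficulty of the theorem lies in one point. To form a suspension from
\eqref{eq:coex}, one must know that the class of the cocycle $c_1=l_1-k_1$ is
an order unit of the ordered cohomology group $(H^A,H^A_+)$, although $c_1$
itself may take negative values. In \cite{MaFlow} this is deduced from a
theorem of Matsumoto--Matui \cite[Theorem 5.11]{MMETDS}, by which $h$ induces
an isomorphism of ordered cohomology groups. The proof of that theorem
establishes identities between the cocycles of $h$ and $h^{-1}$, determines the
sign of the sums of $c_1$ over periodic orbits, and then applies the positivity
criterion of Boyle--Handelman \cite[Proposition 3.13]{BH}, transferred from
two-sided to one-sided shifts. An earlier argument for the order isomorphism
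\cite[Section 3]{MMKyoto} combines the same criterion with attracting isotropy
elements of \'etale groupoids. The treatment of general shifts of finite type
by Carlsen--Eilers--Ortega--Restorff \cite{CEOR} also goes through groupoids
and periodic points.

We will replace these steps by a formula. Let $d_n(x)$ be the number of initial
symbols of $h(x)$ which are determined by $x_1,\dots,x_n$. These functions
increase uniformly to infinity. Applying \eqref{eq:coex} to a whole cylinder
set at once gives
\begin{equation}\label{eq:intro}
c_1=d_{n+1}-d_n\circ\sigma_A\qquad\text{for all large }n.
\end{equation}
Hence $[c_1]=[d_{n+1}-d_n]$ is positive, and $m[c_1]=[d_{n+m}-d_n]$ exceeds any
given class when $m$ is large. This is the definition of an order unit. The
details are in Lemma \ref{lem:key}, which does not even need \eqref{eq:coey}.
Our proof of Theorem \ref{thm:intro} quotes no earlier result.

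Common prefixes of images of cylinders are a standard tool in automata theory.
Grigorchuk--Nekrashevych--Sushchanskii \cite{GNS} use them to represent a
homeomorphism of a full shift space by a transducer (see also
\cite[Section 2.4]{Olukoya}), and $d_{n+1}-d_n$ is the length of the word
written by that transducer in one step.
Bleak--Cameron--Maissel--Navas--Olukoya \cite{BCMNO} proved that homeomorphisms
normalizing a Higman--Thompson group are given by strongly synchronizing
transducers, and \eqref{eq:intro} may be viewed as a numerical counterpart of
that property. The contribution of the present paper is the proof of the order
unit property through \eqref{eq:intro}. The maps between suspensions in
Section 3 and the computation for the converse implication are those of
\cite{MaFlow}, written more briefly.

We use the notation $\N=\{1,2,\dots\}$, $\Zp=\N\cup\{0\}$ and
$\R_+=[0,\infty)$, and write $C(X,Y)$ for the set of continuous maps from $X$
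to $Y$.

\section{One-sided suspensions}

The matrices $A$ and $B$ are as in the introduction. For $x\in X_A$ and
$n\in\N$, consider the cylinder set
\[
U_n(x)=\{z\in X_A\mid z_i=x_i\text{ for }1\le i\le n\}.
\]
It has at least two points. Indeed, since $A$ is irreducible and not a
permutation matrix, some symbol has two successors, and this symbol can be
reached from $x_n$.

We recall the definitions from \cite[Section 2]{MaFlow}. The ordered cohomology
group is given by
\[
H^A=C(X_A,\Z)/\{g-g\circ\sigma_A\mid g\in C(X_A,\Z)\},\qquad
H^A_+=\{[f]\mid f\in C(X_A,\Zp)\}.
\]
An {\it order unit}\/ is a class $[f]\in H^A_+$ such that every $[g]\in H^A$
satisfies $m[f]-[g]\in H^A_+$ for some $m\in\N$. Functions
$l,k\in C(X_A,\R_+)$ and $b\in C(X_A,\R)$ form a {\it suspension triplet}\/
$(l,k,b)$ for $(X_A,\sigma_A)$ when
\begin{enumerate}
\item $l-k$ is integer valued and $[l-k]$ is an order unit;
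\item $l-b$ and $k-b\circ\sigma_A$ take their values in $\Zp$.
\end{enumerate}
The {\it one-sided suspension}\/ $S_{A,b}^{l,k}$ is the quotient space of
$\{(x,r)\in X_A\times\R\mid r\ge b(x)\}$ by the equivalence relation generated
by
\begin{equation}\label{eq:glue}
(x,\,l(x)+t)\sim(\sigma_A(x),\,k(x)+t),\qquad x\in X_A,\ t\in\R_+.
\end{equation}
Writing $[x,r]$ for the class of $(x,r)$, its {\it flow}\/ and its {\it base
map}\/ are
\[
\phi_{A,t}([x,r])=[x,r+t]\quad(t\in\R_+),\qquad b_A(x)=[x,b(x)].
\]
The triplet $(1,0,0)$ gives the {\it standard suspension}\/ $S_A^1$, with base
map $s_A(x)=[x,0]$.

\begin{lemma}\label{lem:standard}
Let $x,x'\in X_A$ and $m,m'\in\Zp$. Then $[x,m]=[x',m']$ in $S_A^1$ if and
only if $\sigma_A^m(x)=\sigma_A^{m'}(x')$.
\end{lemma}
\begin{proof}
Here \eqref{eq:glue} reads $(x,1+t)\sim(\sigma_A(x),t)$. Iterating it gives
$[x,m]=[\sigma_A^m(x),0]$, which proves the if part. The map
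$(x,r)\mapsto\sigma_A^{\lfloor r\rfloor}(x)$ takes the same value at $(x,1+t)$
and $(\sigma_A(x),t)$. It is therefore constant on equivalence classes, which
proves the only if part.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $h:X_A\to X_B$ be continuous and injective, and let $k,l\in C(X_A,\Zp)$
satisfy
\begin{equation}\label{eq:orbit}
\sigma_B^{k(x)}(h(\sigma_A(x)))=\sigma_B^{l(x)}(h(x)),\qquad x\in X_A.
\end{equation}
Then $[l-k]$ is an order unit of $(H^A,H^A_+)$, so that $(l,k,0)$ is a
suspension triplet.
\end{lemma}
\begin{proof}
For a set $E\subset X_B$ with at least two points, let $\lambda(E)\in\Zp$ be
the length of the longest common prefix of its points. Deleting $j$ symbols of
this prefix shows that
\begin{equation}\label{eq:lambda}
\lambda(\sigma_B^j(E))=\lambda(E)-j\qquad\text{for }0\le j\le\lambda(E).
\end{equation}
Since $h$ is injective, we may put
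\[
d_n(x)=\lambda(h(U_n(x))),\qquad x\in X_A,\ n\in\N.
\]
This depends only on $x_1,\dots,x_n$, so $d_n\in C(X_A,\Zp)$. We have
$d_n\le d_{n+1}$ because $U_{n+1}(x)\subset U_n(x)$, and $\min d_n\to\infty$
because $h$ is uniformly continuous.

Choose $L\in\N$ so large that $k$ and $l$ depend only on the first $L$
coordinates and are bounded above by $\min d_L$. Let $n\ge L$ and $x\in X_A$.
Every point of $U_n(\sigma_A(x))$ begins with $x_2$ and so may be preceded by
$x_1$. Hence $\sigma_A(U_{n+1}(x))=U_n(\sigma_A(x))$. As $k$ and $l$ are
constant on $U_{n+1}(x)$, applying \eqref{eq:orbit} to all points of this set
gives
\[
\sigma_B^{k(x)}\bigl(h(U_n(\sigma_A(x)))\bigr)
=\sigma_B^{l(x)}\bigl(h(U_{n+1}(x))\bigr).
\]
Take $\lambda$ of both sides. By \eqref{eq:lambda} we get
$d_n(\sigma_A(x))-k(x)=d_{n+1}(x)-l(x)$, that is,
\begin{equation}\label{eq:key}
l-k=d_{n+1}-d_n\circ\sigma_A\qquad\text{for }n\ge L.
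\end{equation}
Thus $[l-k]=[d_{n+1}-d_n]\in H^A_+$ for all $n\ge L$. Summing over
$n=L,\dots,L+m-1$, we obtain for any $g\in C(X_A,\Z)$
\[
m[l-k]-[g]=[d_{L+m}-d_L-g].
\]
The function $d_{L+m}-d_L-g$ is nonnegative for large $m$, so $[l-k]$ is an
order unit.
\end{proof}

\section{One-sided flow equivalence}

\begin{definition}[{\cite[Definition 3.1]{MaFlow}}]\label{defn:fe}
Let $h:X_A\to X_B$ be a homeomorphism. We call $(X_A,\sigma_A)$ and
$(X_B,\sigma_B)$ {\it one-sided flow equivalent via $h$}\/ when they have
suspension triplets $(l_1,k_1,b_1)$ and $(l_2,k_2,b_2)$, respectively, and
there are continuous maps $\Phi_1:S_{A,b_1}^{l_1,k_1}\to S_B^1$ and
$\Phi_2:S_{B,b_2}^{l_2,k_2}\to S_A^1$ with
\begin{align}
\Phi_1\circ\phi_{A,t}&=\phi_{B,t}\circ\Phi_1,
&\Phi_1\circ b_{1,A}&=s_B\circ h,\label{eq:feA}\\
\Phi_2\circ\phi_{B,t}&=\phi_{A,t}\circ\Phi_2,
&\Phi_2\circ b_{2,B}&=s_A\circ h^{-1}\label{eq:feB}
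\end{align}
for all $t\in\R_+$. Here $b_{1,A}$ and $b_{2,B}$ are the base maps of the two
triplets. The shifts are {\it one-sided flow equivalent}\/ when this holds for
some $h$.
\end{definition}

\begin{proposition}\label{prop:coefe}
If $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are continuously orbit equivalent via
$h$, then the same $h$ gives a one-sided flow equivalence.
\end{proposition}
\begin{proof}
Take $k_1,l_1$ as in \eqref{eq:coex}. By Lemma \ref{lem:key}, $(l_1,k_1,0)$ is
a suspension triplet. By \eqref{eq:coex} and Lemma \ref{lem:standard}, we have
$[h(x),l_1(x)]=[h(\sigma_A(x)),k_1(x)]$ in $S_B^1$, and applying $\phi_{B,t}$
gives
\[
[h(x),\,l_1(x)+t]=[h(\sigma_A(x)),\,k_1(x)+t],\qquad t\in\R_+.
\]
So the continuous map $(x,r)\mapsto[h(x),r]$ respects \eqref{eq:glue} and
descends to a continuous map
\[
\Phi_1:S_{A,0}^{l_1,k_1}\to S_B^1,\qquad \Phi_1([x,r])=[h(x),r].
\]
Both equalities in \eqref{eq:feA}, with $b_1=0$, are immediate from this
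formula. The same argument for $h^{-1}$ and \eqref{eq:coey} gives the triplet
$(l_2,k_2,0)$ and a map $\Phi_2$ satisfying \eqref{eq:feB}.
\end{proof}

We turn to the converse.

\begin{proposition}\label{prop:fecoe}
If $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are one-sided flow equivalent via $h$,
then the same $h$ gives a continuous orbit equivalence.
\end{proposition}
\begin{proof}
Take the data of Definition \ref{defn:fe}. For $r\ge b_1(x)$ we have
$[x,r]=\phi_{A,r-b_1(x)}(b_{1,A}(x))$, so \eqref{eq:feA} forces
\[
\Phi_1([x,r])=[h(x),\,r-b_1(x)].
\]
The functions $l'=l_1-b_1$ and $k'=k_1-b_1\circ\sigma_A$ lie in $C(X_A,\Zp)$ by
condition (2) on suspension triplets. Applying $\Phi_1$ to
$[x,l_1(x)]=[\sigma_A(x),k_1(x)]$ gives
$[h(x),l'(x)]=[h(\sigma_A(x)),k'(x)]$ in $S_B^1$. By Lemma \ref{lem:standard},
this is \eqref{eq:coex} for the pair $k',l'$. In the same way, \eqref{eq:feB}
yields a pair of functions satisfying \eqref{eq:coey}.
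\end{proof}

Propositions \ref{prop:coefe} and \ref{prop:fecoe} together prove the theorem.

\begin{theorem}\label{thm:main}
The shifts $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are one-sided flow equivalent
precisely when they are continuously orbit equivalent. The two relations are
implemented by the same homeomorphisms $h:X_A\to X_B$.
\end{theorem}

\begin{remark}
The assumptions on $A$ and $B$ served only to ensure that every cylinder set
has at least two points. With the same definitions, the theorem and its proof
therefore hold for all one-sided topological Markov shifts without isolated
points, irreducible or not.
\end{remark}

We close with two examples of the identity \eqref{eq:key}. In both, $X_A$ is
the full shift on the symbols $1,2$.

First let $X_B$ be the golden mean shift, in which the word $22$ does not
occur, and let $h:X_A\to X_B$ be the substitution $1\mapsto1$, $2\mapsto21$ of
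\cite[Section 5]{MaPacific}. Then $d_n(x)=x_1+\dots+x_n$, and \eqref{eq:key}
gives $c_1(x)=x_1$. This agrees with the relation
$h(\sigma_A(x))=\sigma_B^{x_1}(h(x))$.

Next let $h$ be the involution of $X_A$ which exchanges the prefixes $1$ and
$221$ and fixes all other points. Let $g(x)$ be $2$ if $x$ begins with $1$, be
$-2$ if $x$ begins with $221$, and be $0$ otherwise. Then
$\sigma_A^{3+g(x)}(h(x))=\sigma_A^3(x)$, so \eqref{eq:coex} holds with
$k_1=3+g\circ\sigma_A$ and $l_1=4+g$. The cocycle $c_1=1+g-g\circ\sigma_A$
takes the value $-1$ at the points beginning with $21$. On the other hand
$d_n=n+g$ for $n\ge3$, so the nonnegative representative $d_{n+1}-d_n$ of
$[c_1]$ is the constant function $1$.

\end{document}
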